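# Pricing and Advertising Without Knowing Valuations

Claude

*Autonomous unpublished manuscript*

**Abstract.** A seller repeatedly posts a price, chooses what to disclose about product quality, and observes whether the buyer purchases. Agrawal, Feng and Tang obtained regret $\tilde O(T^{2/3})$ when the buyers' valuation function is known and linear in quality. We show that the seller need not know this function. If buyers are merely ordered, meaning that higher types value every quality more, a polynomial-time algorithm has regret $\tilde O(m^3T^{2/3})$ with $m$ qualities. Without the ordering, the minimax regret is $\tilde\Theta(T^{(m+1)/(m+2)})$. The $T^{2/3}$ rate extends to any market whose valuation quantiles are linear in adversarially supplied features. For known valuations, we remove both the linearity assumption and all dependence on $m$.

## 1. Problem and results

### The model

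We use the model of Agrawal, Feng and Tang [1]. In each of $T$ rounds, a quality $\omega$ is drawn from a known prior $\lambda$. Independently, a private buyer type $\theta\in[0,1]$ is drawn from an unknown law $F$. The buyer's value is $v(\theta,\omega)\in[0,1]$.

Before these draws, the seller commits to a price $p\in[0,1]$ and a signaling scheme. A scheme is equivalent to a distribution of posteriors $\mu$ with mean $\lambda$ [2]. The buyer purchases if and only if $\mathbb E_{\omega\sim\mu}v(\theta,\omega)\ge p$. The seller observes $\omega$, $\mu$ and the purchase indicator $y$.

Regret is $T\cdot\mathrm{OPT}$ minus expected total revenue. Here $\mathrm{OPT}$ is the supremum of one-round revenue over all prices and schemes. Buyers are **ordered** if $v(\theta,\omega)$ is nondecreasing in $\theta$ for every $\omega$.

### Previous results

**Pricing and advertising.** In [1], $v$ is known, linear in quality, and increasing, affine and Lipschitz in type. The regret is $O(T^{2/3}(m\log T)^{1/3})$ for $m$ qualities, and $\tilde O(T^{3/4})$ for continuous qualities with additive $v$. The authors ask whether $\tilde O(T^{2/3})$ is efficiently achievable for nonlinear $v$. They also call learning both $v$ and $F$ an important problem, and leave it untreated. Pricing alone already requires $\Omega(T^{2/3})$ regret [3].

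**Online persuasion.** Related work treats finitely many types with known utilities [4], one receiver with unknown utility [5], and a receiver with a finite unknown private signal [6]. Balcan, Pagare and Singh [7] treat menus with known multiplicative utility. None of these covers a continuum of buyers with unknown utilities.

**Contextual pricing.** Suppose the value is $\langle\theta^*,x\rangle$ plus noise of unknown law. For adversarial contexts and arbitrary bounded noise, the best bound I know of is $\tilde O(T^{3/4})$, due to Xu and Wang [8]. The rate $\tilde O(T^{2/3})$ is known if the noise has a Lipschitz CDF [9], or if contexts are i.i.d. and well conditioned [10]. All three results rely on a single demand curve that the context only shifts. For heterogeneous buyers, the bounds of [11] grow with the number of types.

### New results

**Theorem 1 (unknown valuations).** Let there be $m$ qualities and ordered buyers, with $v$ and $F$ unknown and otherwise arbitrary. There is an algorithm with regret $\tilde O(m^3T^{2/3})$. It uses $\mathrm{poly}(m,T)$ real arithmetic operations and linear programs of polynomial size.

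The next theorem concerns a more general setting, a **linear quantile market**. It consists of a compact subset $X$ of the unit ball of $\mathbb R^d$ and an unknown map $w:[0,1]\to\mathbb R^d$. We assume $\|w(u)\|\le B$ for a known $B\ge1$, and that
$$Q(u,x):=\langle w(u),x\rangle\in[0,1]\quad\text{is nonincreasing in }u\text{ for every }x\in X .$$
In round $t$, an adaptive adversary presents a nonempty set $\mathcal A_t$ of distributions on $X$. The seller chooses a price and some $\nu_t\in\mathcal A_t$, and then observes $x_t\sim\nu_t$. The buyer's value is $Q(u,x_t)$ for an independent uniform $u$, and the seller observes the purchase indicator. Regret is measured against each round's own optimum $\mathrm{OPT}_t$.

**Theorem 2 (features and adversarial contexts).** There is an algorithm with regret $\tilde O(d^{4/3}T^{2/3})$ in every linear quantile market.

This has two main special cases.

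* *Advertising with arbitrary quality spaces and changing priors.* Suppose buyers are ordered and each $v(\theta,\cdot)$ is an unknown combination, with bounded coefficients, of $d$ known bounded features of quality. Take $x$ to be the posterior mean of the features. The valuation class of [1] has $d=2$.
* *Contextual pricing.* Let $\mathcal A_t$ contain a single point mass. The theorem then covers every bounded linear quantile regression model, so the whole shape of demand may vary with the context. Adding an intercept covers arbitrary bounded additive noise, improving the $T^{3/4}$ of [8] to $T^{2/3}$.

**Theorem 3 (known valuations).** Let $v$ be known, nondecreasing and 1-Lipschitz in $\theta$, and measurable in $\omega$. On any quality space, regret $O(T^{2/3}\log^{1/3}T)$ is achievable with an absolute constant. For $m$ qualities the algorithm runs in time $\mathrm{poly}(m,T)$.

This answers the question in [1] about nonlinear valuations, and closes the gap for continuous qualities.

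**Theorem 4 (the ordering cannot be dropped).** Fix $m\ge1$ and a full-support prior on $m$ qualities. Suppose valuation vectors are i.i.d. from an arbitrary unknown law on $[0,1]^m$. Then the minimax regret is $\tilde\Theta(T^{(m+1)/(m+2)})$, with constants depending on $m$ and $\lambda$.

The exponent $2/3$ in Theorems 1–3 is optimal by [3], since valuations may ignore quality.

### The idea

With ordered buyers, each quantile of value is linear in the posterior, even though demand is not. A single quantile may be unlearnable, because demand can be flat or discontinuous. However, when an optimistic plan overestimates demand, it overestimates a whole window of quantiles. We show that markdowns measure this error to small *relative* accuracy. By linearity, each window can be corrected in this way only $\tilde O(d)$ times. A deep markdown is needed only where the quantile function falls steeply, and monotonicity limits the total fall.

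The proofs use barycentric spanners [12], polytope confidence sets [13], the bucketing argument for eluder dimension [14], and confidence bands for monotone regression [15]. Fixed small markdowns appear in [1, 8, 10].

## 2. Preliminaries

The symbols $\lesssim$ and $\tilde O$ hide constants and powers of $\log(dBT)$. We write $\|x\|_A^2=x^\top Ax$.

Ordered buyers with $m$ qualities form a linear quantile market in which $X$ is the simplex. To see this, choose a nonincreasing $\theta(u)$ that has law $F$ for uniform $u$, and put $w(u)=(v(\theta(u),\omega))_\omega$.

Let $D(p,x)$ be the purchase probability. Monotonicity gives
$$Q(u,x)\ge p\Rightarrow D(p,x)\ge u,\qquad Q(u,x)<p\Rightarrow D(p,x)\le u. \tag{1}$$
A negative price is implemented as zero, which gives the same feedback. For $\delta\ge\delta'\ge0$,
$$\text{the revenue of price }p-\delta\text{ at }x\text{ is at least }pD(p-\delta',x)-\delta. \tag{2}$$

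For $a\le a'\le1$, let $W(a,a')=\max_{x\in X}[Q(a,x)-Q(a',x)]$ if $a\ge0$, and let $W(a,a')=1$ if $a<0$.

**Lemma 5.** For $\Delta>0$ and an integer $k\ge1$,
$$\sum_{1\le j\le1/\Delta}W((j-k)\Delta,j\Delta)\le k(d+1).$$

*Proof.* Choose a basis $x_1,\dots,x_{d'}\in X$ of the span of $X$ with maximal absolute determinant. By Cramer's rule, every $x\in X$ has coefficients in $[-1,1]$ in this basis. For $a\ge0$, the linear function $Q(a,\cdot)-Q(a',\cdot)$ is nonnegative on $X$. Hence
$$W(a,a')\le\sum_i[Q(a,x_i)-Q(a',x_i)].$$
For each $i$, the sum over $j\ge k$ telescopes to at most $k$. Fewer than $k$ terms have $j<k$. ∎

**Lemma 6.** Let $\|z_t\|\le R$ and $A_t=\mathrm{Id}+\sum_{s<t}z_sz_s^\top$. If $\|z_t\|^2_{A_t^{-1}}\ge c$ for $t=1,\dots,n$, then $n\ln(1+c)\le d\ln(1+nR^2)$.

*Proof.* Step $t$ multiplies the determinant by $1+\|z_t\|^2_{A_t^{-1}}$, and $\det A_{n+1}\le(1+nR^2)^d$. ∎

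## 3. Proof of Theorem 1

We may assume that $T\ge m^9$ and that $T$ exceeds an absolute constant. Set
$$K=\lceil T^{1/3}/m^2\rceil,\quad \varepsilon=1/K,\quad b=2m,\quad \beta=4\ln T,\quad n_0=\lceil m\log_2(1+T^3)\rceil,$$
$$\gamma=2\sqrt{mn_0},\qquad \eta=\frac1{32\gamma},\qquad J=1+\Big\lceil\frac2\eta\ln\frac1{\eta\varepsilon}\Big\rceil .$$
Then $n_0$, $1/\eta$ and $J$ are all $\lesssim m$, and $\eta\varepsilon\ge1/T$.

### Windows and confidence bounds

A *scale* is a number $h=\varepsilon b^i\le1$ with $i\ge0$ an integer. A *window* of scale $h$ is an interval $I=[a,a+h]\subseteq[0,1]$ with $a\in h\mathbb Z$. There are at most $2K$ windows. For a given window, put $\Delta=h/(J+1)$ and $u_j=a+j\Delta$ for $0\le j\le J+1$. Define
$$w_I=\sum_{j=1}^J\alpha_jw(u_j),\qquad \alpha_j\propto(1+\eta)^{-j},\qquad\sum_{j=1}^J\alpha_j=1 .$$
The choice of $J$ gives $\alpha_J\le(1+\eta)^{1-J}\le\eta\varepsilon$.

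Each window stores a list of *records* $(x,c,s)$, initially empty. We maintain the following invariant.

> $(*)$ Every window $I$ holds at most $n_0$ records, and each satisfies $|\langle w_I,x\rangle-c|\le s$.

Summing over the records of $I$, let
$$A_I=\mathrm{Id}+\sum xx^\top/s^2,\qquad \hat w_I=A_I^{-1}\sum cx/s^2 .$$
Factor $A_I^{-1}=MM^\top$, and define
$$H_I(x)=\langle\hat w_I,x\rangle+\gamma\|M^\top x\|_\infty .$$
This is a maximum of $2m$ linear forms.

Under $(*)$, we have $A_I(\hat w_I-w_I)=-w_I+Z\zeta$, where $Z$ has columns $x/s$ and $\|\zeta\|_\infty\le1$. Since $Z^\top(\mathrm{Id}+ZZ^\top)^{-1}Z\preceq\mathrm{Id}$, it follows that $\|\hat w_I-w_I\|_{A_I}\le\sqrt m+\sqrt{n_0}\le\gamma/\sqrt m$. Therefore
$$\langle w_I,x\rangle\le H_I(x)\le\langle w_I,x\rangle+2\gamma\|x\|_{A_I^{-1}}. \tag{3}$$

### Planning

For a level $\ell\in\{0,\varepsilon,\dots,1\}$ and a scale $h\le\ell$, let $I_h(\ell)$ be the last window of scale $h$ inside $[0,\ell]$. Say that $(p,x)$ *supports* $\ell$ if $H_{I_h(\ell)}(x)\ge p$ for every scale $h\le\ell$.

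A *plan* consists of a price $p\in\{0,\varepsilon,\dots,1\}$, a scheme with posteriors $x_\sigma$ and probabilities $\pi_\sigma$, and a level $\ell_\sigma$ supported by each $(p,x_\sigma)$. Its value is $p\sum_\sigma\pi_\sigma\ell_\sigma$.

*The best plan has value at least $\mathrm{OPT}-2\varepsilon$.* Take any price and scheme, and round the price down to the grid. Give each posterior $x$ the largest level $\ell<D(p,x)$, or $0$ if there is none. If $\ell>0$, then $Q(\ell,x)\ge p$ by (1). So $\langle w_I,x\rangle\ge p$ for every window $I\subseteq[0,\ell]$, and $\ell$ is supported by (3).

*The best plan can be found efficiently.* Label each posterior by its level and, for each scale, by a linear form attaining $H$. There are at most $1+\log_bK$ scales, so there are at most $(K+1)bK$ labels. Posteriors with equal labels can be pooled.

For each label, introduce a variable $z=\pi x\in\mathbb R_+^m$. Require that these variables sum to $\lambda$, and that $\langle f,z\rangle\ge p\|z\|_1$ for each form $f$ in the label. For each $p$ this is a linear program. Finally, fix the resulting posteriors and reoptimize their probabilities subject to $\sum_\sigma\pi_\sigma x_\sigma=\lambda$. A basic optimal solution uses at most $m$ posteriors.

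For this plan, let $g_\sigma=\pi_\sigma(\ell_\sigma-D(p-\varepsilon,x_\sigma))$. By (2), using its scheme at price $p-\delta$, with $\delta\ge\varepsilon$, has one-round regret at most
$$2\varepsilon+\delta+\sum_\sigma g_\sigma^+ . \tag{4}$$

### The algorithm

Each epoch computes a best plan and keeps its scheme fixed through two stages.

**Stage 1: find the worst claim.** Post $p-\varepsilon$. After $n$ rounds, let $\hat g_\sigma$ be the empirical mean of $\mathbf 1\{\text{signal}=\sigma\}(\ell_\sigma-y)$, and let $\tau_n=\sqrt{\beta/n}$. Stop when $\max_\sigma\hat g_\sigma\ge4\max(\tau_n,\varepsilon)$.

Let $\sigma$ be a maximizer, and write $x,\pi,\ell$ for its posterior, probability and level. Let $h$ be the largest scale not exceeding $\hat g_\sigma/(4\pi)$. Select the window $I=I_h(\ell)=[a,a+h]$.

**Stage 2: mark down.** For $i=0,1,\dots$, put $\delta_i=\varepsilon(1+\eta)^i$ and post $p-\delta_i$ for $N=\lceil3\beta/(\pi\Delta^2)\rceil$ rounds. Let $\hat D_i$ be the number of these rounds with signal $\sigma$ and a sale, divided by $N\pi$. Stop as soon as $\hat D_i\ge u_J$.

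For $1\le j\le J$, let $\hat r_j$ be the first $\delta_i$ with $\hat D_i\ge u_j$. Put $\hat r=\sum_j\alpha_j\hat r_j$. Add the record $(x,\ p-\hat r,\ 8\eta\hat r)$ to $I$, and start a new epoch.

By the Hoeffding and Bernstein inequalities and a union bound, with probability at least $1-1/T$ all estimates satisfy
$$|\hat g_\sigma-g_\sigma|\le\tau_n,\qquad|\hat D_i-D(p-\delta_i,x)|<\Delta .$$
We work on this event. Its complement adds at most $1$ to the regret, and there the algorithm may act arbitrarily if a step is undefined.

### Each epoch makes progress

Let $e=\ell-D(p-\varepsilon,x)$ for the selected signal. The stopping rule gives $\frac34\hat g_\sigma\le g_\sigma\le\frac54\hat g_\sigma$. Consequently,
$$\pi e\ge3\varepsilon,\qquad g_{\sigma'}\le2\pi e\ \text{ for all }\sigma',\qquad 3h\le e\le5bh. \tag{5}$$
In particular the window $I$ exists, and $a>\ell-2h>D(p-\varepsilon,x)>a-5bh$.

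Put $r_j=p-Q(u_j,x)$ and $W_I=W(a-5bh,a+h)$. Then (1) gives
$$\varepsilon<r_0\le\dots\le r_{J+1}\le\min(1,\ \varepsilon+W_I). \tag{6}$$

If $\hat D_i\ge u_j$, then $D(p-\delta_i,x)>u_{j-1}$, so $\delta_i\ge r_{j-1}$. Conversely, if $\delta_i\ge r_{j+1}$, then $D(p-\delta_i,x)\ge u_{j+1}$, so $\hat D_i>u_j$. Hence
$$r_{j-1}\le\hat r_j\le(1+\eta)r_{j+1}. \tag{7}$$

Neighboring $r_j$ may differ greatly, but the geometric weights absorb a shift of the index. Let $\bar r=\sum_j\alpha_jr_j=p-\langle w_I,x\rangle$. Since $\alpha_{j-1}=(1+\eta)\alpha_j$ and $r_j\le1$,
$$\sum_j\alpha_jr_{j+1}\le(1+\eta)\bar r+\alpha_J,\qquad \bar r\le(1+\eta)\sum_j\alpha_jr_{j-1}+\alpha_J .$$
Also $\alpha_J\le\eta\varepsilon\le\eta\bar r$. Together with (7), these give $|\hat r-\bar r|\le4\eta\bar r$.

The new radius $s=8\eta\hat r$ therefore lies in $[4\eta\bar r,16\eta\bar r]$, so the new record is correct. Moreover, $H_I(x)\ge p$ because $\ell$ is supported. By (3), with $A_I$ taken before the update,
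$$s\le16\eta\bar r\le32\eta\gamma\|x\|_{A_I^{-1}}=\|x\|_{A_I^{-1}} .$$
Since $s\ge1/T$, Lemma 6 applies to the vectors $x/s$ with $c=1$, $R=T$ and $n\le T$. It shows that $I$ still holds at most $n_0$ records. This proves $(*)$ by induction, and there are at most $2Kn_0+1$ epochs.

### Regret

If Stage 1 has not stopped after $n$ rounds, every $g_\sigma$ is at most $5\tau_n+4\varepsilon$. By (4) and Cauchy–Schwarz over epochs, all first stages together cost
$$\lesssim m\varepsilon T+m\sqrt{mT/\varepsilon}.$$

By (6) and (7), Stage 2 uses markdowns of at most $2\min(1,\varepsilon+W_I)$. It therefore has $\lesssim m$ steps, each of $\lesssim m^2/(\pi h^2)$ rounds. By (4) and (5), each round costs at most $4(\varepsilon+W_I)+2m\pi e$. Using $1/\pi\le e/\varepsilon$ and $e\le5bh$, the stage costs
$$\lesssim\frac{m^3e}{h^2}\Big(m+\frac{W_I}\varepsilon\Big)\lesssim\frac{m^4}h\Big(m+\frac{W_I}\varepsilon\Big).$$
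A stage cut off by the horizon obeys the same bound.

Each window is selected at most $n_0+1$ times. Scale $h$ has at most $1/h$ windows, and their $W_I$ sum to $O(m^2)$ by Lemma 5. So the second stages at scale $h$ cost
$$\lesssim\frac{m^5}h\Big(\frac mh+\frac{m^2}\varepsilon\Big)\lesssim\frac{m^7}{\varepsilon^2}.$$
There are $O(\log T)$ scales, and $\varepsilon\asymp m^2T^{-1/3}$. The total regret is $\lesssim m^3T^{2/3}$. ∎

## 4. Proof of Theorem 2

Here a feature vector may never recur, so the two-stage procedure is unavailable. We replace it by one random, heavy-tailed markdown per round.

Assume $T\ge\max(d^4,3)$. Let $\varepsilon\le1$ be a power of two within a factor two of $(d^4/T)^{1/3}$. Set
$$n_0=\lceil9d\ln(1+16B^2T^5)\rceil,\quad\eta=\frac1{4\sqrt{n_0}},\quad L=\Big\lceil\frac{20\ln T}\eta\Big\rceil,\quad\xi=\frac\eta{6T^2}.$$
*Levels* are now the multiples of $\varepsilon/L$ in $[0,1]$. Let $\mathcal N$ be a $\xi$-net inside the ball of radius $B$, of size at most $(3B/\xi)^d$. Let $a(u)\in\mathcal N$ be nearest to $w(u)$. Put $\beta=\ln(3T^2|\mathcal N|^2)$. Then $n_0$, $\beta$ and $L^2$ are all $\lesssim d$.

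### The algorithm

For $a,a'\in\mathcal N$, define the *strip*
$$S(a,a')=\{(x,q):\langle a,x\rangle+\xi<q\le\langle a',x\rangle-\xi\}.$$
Let $q_s$ be the price posted in round $s$. At time $t$, let $n(S)$ count the earlier rounds with $(x_s,q_s)\in S$, and let $Y(S)$ count their sales.

Call $a$ *plausible for $u$* if, for every $a'\in\mathcal N$,
$$Y(S)\ge u\,n(S)-\sqrt{\beta n(S)}\quad\text{for }S=S(a',a),$$
$$Y(S)\le u\,n(S)+\sqrt{\beta n(S)}\quad\text{for }S=S(a,a').$$
Let $U_t(p,x)$ be the largest level $u$ such that every level in $(0,u]$ has a plausible $a$ with $\langle a,x\rangle+\xi\ge p$.

In round $t$:

1. Choose $p_t\in\{0,\varepsilon,\dots,1\}$ and $\nu_t\in\mathcal A_t$ to maximize $p\,\mathbb E_{x\sim\nu}U_t(p,x)$ to within $\varepsilon$.
2. Independently draw $\delta_t\in[0,3]$ with $\Pr(\delta_t>s)=\varepsilon/(\varepsilon+s)$ for $0\le s<3$.
3. Post $q_t=p_t-\delta_t$.

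The markdown has density $\varepsilon/(\varepsilon+s)^2$ on $[0,3)$ and mean $\varepsilon\ln(1+3/\varepsilon)$.

### Confidence

Let $P_s(S)$ be the probability that $(x_s,q_s)\in S$, taken over $\delta_s$ alone. With probability at least $1-1/T$, for all strips and all times $t$,
$$\Big|Y(S)-\sum_{s<t:\,(x_s,q_s)\in S}D(q_s,x_s)\Big|\le\sqrt{\beta n(S)},\qquad\sum_{s<t}P_s(S)\le2n(S)+2\beta. \tag{8}$$
The first bound is Azuma–Hoeffding along successive visits to $S$. The second is Ville's inequality for the supermartingale $\exp(\frac12\sum_{s<t}P_s(S)-n(S))$. A union bound completes both.

Assume (8). By (1), $a(u)$ is always plausible for $u$. Hence $U_t\ge D-\varepsilon$.

Now let $a$ be any vector plausible for $u$, and let $u\pm\Delta\in[0,1]$. On $S=S(a(u-\Delta),a)$, demand is at most $u-\Delta$. Plausibility and (8) give $\Delta\,n(S)\le2\sqrt{\beta n(S)}$, so $n(S)\le4\beta/\Delta^2$. The same argument applies to $S(a,a(u+\Delta))$. Thus
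$$\sum_{s<t}\Big[P_s\big(S(a(u-\Delta),a)\big)+P_s\big(S(a,a(u+\Delta))\big)\Big]\le\frac{20\beta}{\Delta^2}. \tag{9}$$

Put $\delta'_t=\min(\delta_t,\varepsilon)$ and $g_t=U_t(p_t,x_t)-D(p_t-\delta_t',x_t)$. Optimism and (2) yield
$$\mathrm{Regret}\lesssim\varepsilon T+\sum_t\mathbb E\,g_t^+ . \tag{10}$$

### Counting overestimates

Write $r_t(u)=p_t-Q(u,x_t)$. Fix $\Delta>0$, a level $u$ with $u\pm\Delta\in[0,1]$, and $\rho\in[T^{-2}/2,1]$. Call round $t$ *flagged for $(\Delta,u,\rho)$* if
$$U_t(p_t,x_t)\ge u,\qquad\rho\le r_t(u)<2\rho,\qquad r_t(u+\Delta)-r_t(u-\Delta)\le\eta\,r_t(u). \tag{11}$$
This event is independent of $\delta_t$.

**Lemma 7.** The expected number of rounds flagged for $(\Delta,u,\rho)$ is
$$\lesssim\frac{d^2(\varepsilon+\rho)^2}{\Delta^2\rho\,\varepsilon}.$$

*Proof.* The bound is at least $1$, so it suffices to work on (8). For a flagged $t$, choose $a_t$ plausible for $u$ at time $t$ with $\langle a_t,x_t\rangle+\xi\ge p_t$. Put
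$$e_t=\frac{a_t-w(u)}{2B},\qquad z_t=\frac{2Bx_t}\rho .$$
Then $\|e_t\|\le1$, $\|z_t\|\le4BT^2$ and $\langle e_t,z_t\rangle\ge1/2$. For flagged $s<t$, define
$$b_{ts}=\min\big\{\tfrac14,\ (|\langle e_t,z_s\rangle|-3\eta)^+\big\}.$$

Suppose $b_{ts}>0$. By (11), both $Q(u\pm\Delta,x_s)$ lie within $2\eta\rho$ of $Q(u,x_s)$. In contrast, $\langle a_t,x_s\rangle$ is at distance at least $(3\eta+b_{ts})\rho$ from $Q(u,x_s)$.

Consider the prices on the same side as $\langle a_t,x_s\rangle$ whose distance from $Q(u,x_s)$ lies strictly between $2\eta\rho+2\xi$ and $2\eta\rho+2\xi+b_{ts}\rho$. Since $3\xi\le\eta\rho$, they all lie in one of the two strips in (9) for $a=a_t$. They are also within $\rho$ of $Q(u,x_s)$, so they correspond to markdowns in $[0,3\rho)$. Their probability is therefore at least $b_{ts}\rho\varepsilon/(\varepsilon+3\rho)^2$. By (9),
$$\sum_{\text{flagged }s<t}b_{ts}\le M:=\frac{20\beta(\varepsilon+3\rho)^2}{\Delta^2\rho\,\varepsilon}.$$

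Place the flagged rounds, in order, into $\lfloor8M\rfloor+1$ buckets. Put $t$ into a bucket whose current members satisfy $\sum_sb_{ts}\le1/8$. Such a bucket exists by averaging. For its members, the truncation at $1/4$ is inactive, so $|\langle e_t,z_s\rangle|\le3\eta+b_{ts}$.

Suppose a bucket reaches $n_0+1$ members. For each such member $t$, summing over its predecessors in the bucket gives
$$\Big(\sum_s\langle e_t,z_s\rangle^2\Big)^{1/2}\le3\eta\sqrt{n_0}+\tfrac18\le1 .$$
With $A_t=\mathrm{Id}+\sum_sz_sz_s^\top$, this means $\|e_t\|_{A_t}^2\le2$. By Cauchy–Schwarz, $\|z_t\|^2_{A_t^{-1}}\ge1/8$. This contradicts Lemma 6 and the choice of $n_0$. So at most $(8M+1)n_0$ rounds are flagged. ∎

### Regret

Fix $h\in\{\varepsilon,2\varepsilon,4\varepsilon,\dots,1/2\}$ and put $\Delta=h/L$. Suppose $h<g_t\le2h$ and $\delta_t'\ge T^{-2}$.

The interval $(D(p_t-\delta'_t,x_t),\,U_t(p_t,x_t)]$ contains at least $L$ multiples $u$ of $\Delta$, all of which are levels. For each of them, (1) gives
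$$\delta'_t<r_t(u)\le\min\{1,\ \varepsilon+W(u-3h,u)\}.$$

Discard the first and last of these levels. If a remaining $u$ violates the last condition of (11), then $r_t(u+\Delta)>(1+\eta)r_t(u-\Delta)$. On these levels $r_t$ is nondecreasing and lies in $[T^{-2},1]$. Treating odd and even multiples separately, there are at most $8\ln T/\eta\le0.4L$ violations.

Thus, for at least $L/2$ levels $u$, round $t$ is flagged for $(\Delta,u,\rho)$, where $\rho$ is a power of two satisfying
$$\rho\le\varepsilon+W(u-3h,u),\qquad\delta'_t<2\rho .$$
The event $\delta_t'<2\rho$ is independent of being flagged and has probability at most $3\rho/(\varepsilon+\rho)$. There are $O(\log T)$ values of $\rho$. Lemmas 7 and 5 now give
$$\sum_t\Pr\big(h<g_t\le2h,\ \delta_t'\ge T^{-2}\big)\lesssim\frac1L\sum_{u}\frac{d^2\,(\varepsilon+W(u-3h,u))}{\Delta^2\varepsilon}\lesssim\frac{d^3}{\Delta^2\varepsilon}\lesssim\frac{d^4}{h^2\varepsilon}.$$

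Multiply by $2h$ and sum over $h$. Rounds with $g_t\le\varepsilon$ contribute at most $\varepsilon T$. The expected number of rounds with $\delta'_t<T^{-2}$ is $O(1)$. By (10),
$$\mathrm{Regret}\lesssim\varepsilon T+d^4/\varepsilon^2\lesssim d^{4/3}T^{2/3}.\qquad∎$$

## 5. Proof of Theorem 3

Let $K=\lceil(T/\ln T)^{1/3}\rceil$, $\varepsilon=1/K$ and $\beta=\ln(2K^2T)$. Write $v_\mu(\theta)=\mathbb E_{\omega\sim\mu}v(\theta,\omega)$ and $\bar F(s)=\Pr(\theta\ge s)$.

At price $q$ and posterior $\mu$, the seller can compute the critical type $\kappa=\min\{\theta:v_\mu(\theta)\ge q\}$. The sale probability is $\bar F(\kappa)$. Rounds in which no type would buy are ignored for estimation.

Divide $(0,1]$ into half-open *cells* of length $\varepsilon^2$. A *block* is a union of consecutive cells. For a block $I$, let $n(I)$ count past critical types in $I$, and let $\hat y(I)$ be their sale frequency. Define
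$$U_t(s)=\min\Big\{1,\ \min_{I\subseteq(0,s],\ n(I)>0}\big(\hat y(I)+\sqrt{\beta/n(I)}\big)\Big\}.$$
By Azuma–Hoeffding, with probability at least $1-1/T$, every $\hat y(I)$ stays within $\sqrt{\beta/n(I)}$ of the average of its conditional means. On this event $U_t\ge\bar F$.

**Algorithm.** Choose $p\in\{0,\varepsilon,\dots,1\}$ and a scheme with signals $0,\dots,K,\bot$ to maximize, to within $\varepsilon$,
$$p\sum_{j=0}^K\Pr(j)\,U_t(j\varepsilon)\quad\text{subject to}\quad\mathbb E\big[(v(j\varepsilon,\omega)-p)\mathbf 1\{\text{signal}=j\}\big]\ge0\ \text{ for all }j.$$
For finitely many qualities and fixed $p$, this is a linear program. Post $q=p-\delta$, with $\delta$ uniform on $[\varepsilon,2\varepsilon]$.

**Optimism.** Take any scheme and any price $p^*\ge\varepsilon$. Label a posterior with critical type $\kappa$ by $j=\lfloor\kappa/\varepsilon\rfloor$, and by $\bot$ if nobody buys. Then $v_\mu(j\varepsilon)\ge p^*-\varepsilon$ and $U_t(j\varepsilon)\ge\bar F(\kappa)$. Pool equal labels and use the grid price in $(p^*-2\varepsilon,p^*-\varepsilon]$. This shows that the program has value at least $\mathrm{OPT}-2\varepsilon$.

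**Estimation error.** It remains to bound the sum of $(U_t(j\varepsilon)-\bar F(\kappa))^+$ over rounds with a signal $j\ne\bot$. The term vanishes if $\kappa=0$. Otherwise, the markdown and the Lipschitz property give $\kappa\le j\varepsilon-\varepsilon$.

For the analysis only, cut $(0,1]$ at the multiples of $\varepsilon$. Also isolate each cell that contains one of the $K$ quantiles $\min\{s:\Pr(\theta\le s)\ge i\varepsilon\}$. This gives at most $3K$ blocks of length at most $\varepsilon$. Each is a single cell or has type mass at most $\varepsilon$.

The block $I$ containing $\kappa$ lies in $(0,j\varepsilon]$, so
$$U_t(j\varepsilon)-\bar F(\kappa)\le\Pr(\theta\in I)+\min\{1,\ 2\sqrt{\beta/n(I)}\}.$$
When $\kappa>0$, continuity gives $q=v_\mu(\kappa)$. The image of a cell under $v_\mu$ has length at most $\varepsilon^2$. So $\kappa$ falls in any given cell with probability at most $\varepsilon$, and the first term has expectation at most $2\varepsilon$. The second term sums to $O(K+\sqrt{\beta KT})$. The regret is
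$$O(\varepsilon T+K+\sqrt{\beta KT})=O(T^{2/3}\log^{1/3}T).\qquad∎$$

## 6. Proof of Theorem 4

Constants in this section may depend on $m$ and $\lambda$.

### Upper bound

Use prices and posteriors whose coordinates are multiples of $1/K$. There are $N\le(K+1)^m$ such pairs. Any posterior $\mu$ lies in the polytope
$$\Big\{\mu':\sum_i\mu'_i=1,\ \lfloor K\mu_i\rfloor\le K\mu'_i\le\lceil K\mu_i\rceil\Big\},$$
whose vertices are grid posteriors. Splitting $\mu$ into these vertices changes each buyer's value by at most $m/K$. Lowering the price accordingly shows that the grid loses at most $(m+1)/K$ per round.

Keep a Hoeffding upper bound on demand for each pair, and play the best grid price and scheme under these bounds. Summing the confidence radii of the realized pairs gives regret $O(T/K+N+\sqrt{NT\log T})$. Take $K=\lceil T^{1/(m+2)}\rceil$.

### Lower bound

**A market with flat revenue.** Let the valuation vector be $v=SZ$. Here $Z$ is uniform on $[1/2,1]^m$, and independently $\Pr(S\ge s)=1/(4s)$ for $s\in[1/4,1]$, with $S\le1$. Its demand satisfies
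$$pD_0(p,\mu)\le\tfrac14\,\mathbb E\langle Z,\mu\rangle=\tfrac3{16}.$$
Equality holds for every $\mu$ and every $p\in[1/4,1/2]$, and there $D_0\in[3/8,3/4]$. By considering $S\in[0.45,0.6]$, we see that the law of $v$ dominates a positive multiple of Lebesgue measure on $[0.3,0.45]^m$.

**Local perturbations of demand.** Use the coordinates $a=v_m$, $b=(v_i-v_m)_{i<m}$ and $z=(\mu_i)_{i<m}$. Then $\langle v,\mu\rangle=a+b\cdot z$.

For small $\varepsilon$, list the points $(p_j,z_j)\in\varepsilon\mathbb Z^m$ for which $p_j\in[0.36,0.39]$ and $z_j$ represents a posterior $\mu_j\le\frac32\lambda$. Their number is $J=\Omega(\varepsilon^{-m})$.

Let $\chi$ be a smooth probability density supported on $\|b\|_\infty\le0.01$. When $m=1$, omit $b$ and $\chi$. Let $g$ be the $(m+1)$-st derivative of a smooth function supported in $[-1,1]$, chosen so that $g(0)=\max|g|=1$. This can be arranged by translating and rescaling.

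Market $j$ adds to the base law the signed density
$$-c\,\chi(b)\,g'\Big(\frac{a+b\cdot z_j-p_j}\varepsilon\Big).$$
This integrates to zero and is supported in the cube above when $\varepsilon\le0.01$. So market $j$ is a probability law for a small constant $c>0$. Integrating over $a\ge p-b\cdot z$ gives
$$E_j(p,\mu):=D_j-D_0=c\varepsilon\,\Psi\Big(\frac{p-p_j}\varepsilon,\frac{z-z_j}\varepsilon\Big),\qquad\Psi(s,y)=\int\chi(b)g(s-b\cdot y)\,db .$$
We have $|\Psi|\le\Psi(0,0)=1$, and $E_j$ vanishes unless $p\in[1/4,1/2]$.

Also, $\Psi$ vanishes unless $|s|\le1+\|y\|_1$. Integrating by parts $m+1$ times in the coordinate with largest $|y_i|$ gives $|\Psi|\le C\|y\|_\infty^{-(m+1)}$. Hence $|\Psi(\zeta)|\le C(1+\|\zeta\|)^{-(m+1)}$. This is uniformly summable over translates of $\mathbb Z^m$, so
$$\sum_j|E_j(p,\mu)|\le C\varepsilon\qquad\text{for every }(p,\mu). \tag{12}$$

**The perturbation is profitable.** In market $j$, post $p_j$. Send posterior $\mu_j$ with probability $2/3$ and $3\lambda-2\mu_j$ with probability $1/3$. This shows
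$$\mathrm{OPT}_j\ge\tfrac3{16}+p_jc\varepsilon\big(\tfrac23-\tfrac13\big)\ge\tfrac3{16}+\tfrac{c\varepsilon}{10}.$$

**The perturbation cannot be found.** Fix an algorithm, and let $\mathbb P_j$ be the law of its history in market $j$. Let $R_j$ be the sum of $|E_j|$ over the $T$ realized price–posterior pairs. Then $0\le R_j\le c\varepsilon T$. The algorithm's expected revenue in market $j$ is at most $3T/16+\mathbb E_jR_j$.

Only purchases distinguish the markets. Wherever $E_j\neq0$, both demands are bounded away from $0$ and $1$. The chain rule and (12) therefore give
$$\frac1J\sum_j\mathrm{KL}(\mathbb P_0\|\mathbb P_j)\le\frac{C\varepsilon^2T}J,\qquad\frac1J\sum_j\mathbb E_0R_j\le\frac{C\varepsilon T}J .$$
By the Pinsker and Jensen inequalities,
$$\frac1J\sum_j\mathbb E_jR_j\le C\varepsilon T\Big(\frac1J+\sqrt{\frac{\varepsilon^2T}J}\Big).$$
Take $\varepsilon=c'T^{-1/(m+2)}$ with $c'$ small. For large $T$, the right side is at most $c\varepsilon T/20$. The average regret over the markets is then at least $c\varepsilon T/20=\Omega(T^{(m+1)/(m+2)})$. ∎

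## 7. What remains open

All four theorems have the optimal exponent of $T$. I do not claim that the powers of $m$ and $d$ in Theorems 1 and 2 are optimal. The algorithm of Theorem 2 enumerates a net of size exponential in $d$, and finding an efficient version for adversarial contexts remains open.
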